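\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ran}{\mathrm{ran}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title[Prescribed CLP-compact subproducts]{Stratifiable product spaces with prescribed CLP-compact subproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a space $X$ such that $X^\omega$ is stratifiable and countably tight, and the CLP-compact powers of $X$ are exactly the finite ones. This strengthens a Hausdorff example of Medini. More generally, we show that a product is CLP-compact if and only if its countable subproducts are, and that, for at most $2^\cccc$ factors, nothing else restricts which subproducts can be CLP-compact. We also prove that arbitrary products of CLP-compact Lindel\"of spaces, $k$-spaces and topological groups are CLP-compact, so that $X$ cannot belong to any of these classes. This extends theorems of Stepr\={a}ns and of Dikranjan.
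\end{abstract}

\maketitle

Our general reference is \cite{engelking}, except that no separation axiom is assumed unless it is mentioned. In particular, compact spaces, Lindel\"of spaces and $k$-spaces need not be Hausdorff. Factors of products are non-empty, and countable sets may be finite. We work in ZFC.

\begin{definition}
We call a space \emph{CLP-compact} when the topology generated by its clopen subsets is compact, that is, when all of its clopen covers have finite subcovers.
\end{definition}

Stepr\={a}ns and \v{S}ostak showed in \cite{ss} that this property is not finitely productive. In answer to one of their questions, Medini \cite{medini} constructed a Hausdorff space whose finite powers are CLP-compact and whose infinite powers are not. On the positive side, Stepr\={a}ns \cite{steprans} proved that \emph{finite} products of sequential CLP-compact spaces are CLP-compact, and Dikranjan \cite{dikranjan} proved that arbitrary products of \emph{pseudocompact} CLP-compact groups are CLP-compact.

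We will improve Medini's theorem in three ways. First, we obtain an example $X$ such that $X^\omega$ is countably tight and stratifiable, hence paracompact and perfectly normal (Theorem \ref{powers}). Second, for families of at most $2^\cccc$ CLP-compact spaces, we determine all possible patterns of CLP-compact subproducts, and we realize each of them by stratifiable, countably tight factors (Theorem \ref{construction}). Third, we show that no example can be Lindel\"of, a $k$-space or a topological group, because CLP-compactness is fully productive in these classes (Corollary \ref{tychonoff}). This removes the emphasized hypotheses from the theorems of Stepr\={a}ns and Dikranjan. As far as we know, the case of infinite products was open even for second-countable factors. All of these results rest on Theorem \ref{criterion}, which says that CLP-compactness of a product can be tested on sequences of clopen boxes.

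That criterion allows us to adapt methods from the theory of pseudocompact products. The reduction to countable subproducts is modelled on Glicksberg \cite{glicksberg}, the examples on Comfort \cite{comfort} and Frol\'{\i}k \cite{frolik} (as is Medini's), and the last section on Frol\'{\i}k \cite{frolik60}, Noble \cite{noble}, and Comfort and Ross \cite{comfortross}. For the diagonal arguments, compare \cite{lipparini}. The case $\kappa=2$ of Theorem \ref{powers} should be compared with the regular, countably tight example of \cite{steprans2}, which we have not been able to consult.

The spaces in \cite{ss} and \cite{medini} are built by adding to a countable discrete set one limit point for each filter in a suitable family. We keep this idea, but we replace the isolated points by hedgehogs and give each filter a spine of its own.

Let $N$ be a countably infinite set, and let $\Phi$ be a non-empty set of \emph{free} filters on $N$ (proper filters containing the cofinite sets). Let $J$ be the metric hedgehog with one spine of length $1$ for each $\phi\in\Phi$. Write $t_\phi$ for the tip of that spine, $T$ for the closed set of all tips, and $B(\phi,k)$ for the open ball of radius $1/k$ around $t_\phi$. The space $Y(\Phi)$ is the set $(N\cup\{\infty\})\times J$, with the following sets as a base.
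\begin{itemize}
\item $\{n\}\times O$, where $n\in N$ and $O$ is open in $J$.
\item $\{\infty\}\times O$, where $O$ is open in $J$ and $O\cap T=\varnothing$.
\item $(A\cup\{\infty\})\times B(\phi,k)$, where $\phi\in\Phi$, $A\in\phi$ and $2\leq k<\omega$.
\end{itemize}
A non-empty intersection of two such sets is again such a set. The topology refines that of $\alpha N\times J$, where $\alpha N$ is the one-point compactification of the discrete space $N$. Hence $Y(\Phi)$ is Hausdorff. Each \emph{fibre} $F_a=\{a\}\times J$ is a closed copy of $J$, so it is connected, and $F_n$ is clopen for $n\in N$.

An \emph{$M_1$-space} is a regular Hausdorff space with a $\sigma$-closure-preserving base. By results of Ceder \cite{ceder}, $M_1$-spaces are stratifiable ($M_3$ in his terminology), paracompact and perfectly normal, and countable products of $M_1$-spaces are $M_1$-spaces.

\begin{proposition}\label{nice}
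Every countable product of spaces of the form $Y(\Phi)$ is a countably tight $M_1$-space.
\end{proposition}
\begin{proof}
The closure of $\{a\}\times O$ in $Y(\Phi)$ is $\{a\}\times\overline{O}$. The closure of $(A\cup\{\infty\})\times B(\phi,k)$ is $(A\cup\{\infty\})\times\overline{B(\phi,k)}$, since the latter set is already closed in $\alpha N\times J$. It follows that $Y(\Phi)$ is regular.

Restricting $O$ to a $\sigma$-discrete base of $J$ leaves a base of $Y(\Phi)$ in which the sets of the first two kinds form a $\sigma$-discrete family. Now fix $k\geq 2$. A union of sets of the third kind with this $k$ has the form $\bigcup_{\phi\in\Psi}(A_\phi\cup\{\infty\})\times B(\phi,k)$, where $\Psi\subseteq\Phi$ and $A_\phi$ is the union of the sets $A$ used with $\phi$. Since $\{B(\phi,k):\phi\in\Phi\}$ is discrete in $J$, the closure of this union is $\bigcup_{\phi\in\Psi}(A_\phi\cup\{\infty\})\times\overline{B(\phi,k)}$, which is the union of the closures of the original sets. So $Y(\Phi)$ is an $M_1$-space, and Ceder's product theorem applies.

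For tightness, consider the following property: for each point $y$ there is a countable family $\NN_y$ of sets such that $y$ has a local base consisting of unions of members of $\NN_y$. The space $Y(\Phi)$ has this property. At $(\infty,t_\phi)$ we can use the sets $\{a\}\times B(\phi,k)$, and all other points have countable local bases. The property passes to countable products, by taking the sets that restrict finitely many coordinates to members of the given families. Finally, it implies countable tightness. If $y\in\overline{D}$, choose a point of $D$ in each member of $\NN_y$ that meets $D$. Then $y$ is in the closure of the chosen points.
\end{proof}

\section{Two factors}

We write $\omega^\ast$ for the space of free ultrafilters on $\omega$, and $A^\ast=\{p\in\omega^\ast:A\in p\}$ for $A\subseteq\omega$. Let $\vec V=(V_n)_{n\in\omega}$ be a sequence of subsets of a space. A point $x$ is a \emph{cluster point} of $\vec V$ if $\{n:O\cap V_n\neq\varnothing\}$ is infinite for every neighborhood $O$ of $x$. Following Ginsburg and Saks \cite{gs}, we call $x$ a \emph{$p$-limit} of $\vec V$ if all these sets belong to $p\in\omega^\ast$. Put
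$$
L(\vec V)=\{p\in\omega^\ast:\vec V\textrm{ has a $p$-limit}\}.
$$
If $A\subseteq\omega$ is infinite, then $x$ is a cluster point of $(V_n)_{n\in A}$ exactly when it is a $p$-limit of $\vec V$ for some $p\in A^\ast$. Moreover, in a product space, $x$ is a $p$-limit of a sequence of non-empty sets $V_n=\prod_iV^i_n$ exactly when each $x_i$ is a $p$-limit of $\vec V^i=(V^i_n)_{n\in\omega}$. Therefore
\begin{equation}\label{limits}
\vec V\textrm{ has a cluster point if and only if }\bigcap_iL(\vec V^i)\neq\varnothing.
\end{equation}

\begin{lemma}\label{cluster}
If a sequence of non-empty clopen subsets of $X$ has no cluster point, then $X$ has an infinite partition into non-empty clopen sets. Consequently, if $X$ is CLP-compact, then $L(\vec V)$ is dense in $\omega^\ast$ for every sequence $\vec V$ of non-empty clopen sets.
\end{lemma}
\begin{proof}
If $\vec V$ has no cluster point, then it is locally finite. So the sets $W_m=\bigcup_{n\geq m}V_n$ are clopen, non-empty and decreasing, with empty intersection. The non-empty sets among $X\setminus W_0$ and the differences $W_m\setminus W_{m+1}$ form the required partition. For the second assertion, apply the first to subsequences.
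\end{proof}

For the rest of this section, we fix the following objects.
\begin{itemize}
\item A CLP-compact space $X$.
\item A space $Z$ and a Boolean algebra $\BB$ of clopen subsets of $Z$, such that $Z$ is compact in the topology generated by $\BB$.
\item A clopen set $U\subseteq X\times Z$ such that the section $U_x=\{z:(x,z)\in U\}$ belongs to $\BB$ for every $x\in X$.
\end{itemize}
Identifying sets with their characteristic functions, we regard $M=\{U_x:x\in X\}$ as a subspace of the Cantor cube $2^Z$. Define $h:X\longrightarrow M$ by $h(x)=U_x$. The next lemma is a two-valued instance of classical facts on pointwise compact sets of continuous functions (see \cite{grothendieck} and \cite{namioka}). We include a direct proof.

\begin{lemma}\label{scattered}
The map $h$ is continuous, the space $M$ is compact and scattered, and countable subsets of $M$ have countable closures.
\end{lemma}
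\begin{proof}
The map $h$ is continuous because $\{x:(x,z)\in U\}$ is clopen for each $z$. So $M$ is CLP-compact and zero-dimensional, hence compact.

Let $D\subseteq M$ be countable and let $C\in\overline{D}$. Both $C$ and $Z\setminus C$ belong to $\BB$, so they are compact in the topology generated by $\BB$. Fix $z\in C$. For every $w\in Z\setminus C$, some member of $D$ contains $z$ and omits $w$, because this condition defines a neighborhood of $C$ in $M$. By compactness of $Z\setminus C$, some finite intersection of members of $D$ contains $z$ and is contained in $C$. By compactness of $C$, finitely many such intersections cover $C$. Thus $\overline{D}$ is contained in the Boolean algebra generated by $D$, which is countable.

If $M$ were not scattered, then some closed subspace of $M$ would map continuously onto $2^\omega$. A countable subset of that subspace with dense image would have uncountable closure, which we have just ruled out.
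\end{proof}

\begin{proposition}\label{twofactors}
Assume that $(V_n\times W_n)_{n\in\omega}$ has a cluster point whenever the $V_n$ are non-empty clopen subsets of $X$ and the $W_n$ are non-empty members of $\BB$. Then $U$ is a finite union of sets $V\times W$ with $V$ clopen in $X$ and $W\in\BB$.
\end{proposition}
\begin{proof}
Since $U=\bigcup_{C\in M}h^{-1}(C)\times C$, it suffices to show that $M$ is finite. Suppose that it is not. The isolated points of a scattered space are dense, so $M$ has a countably infinite set $D$ of isolated points. By Lemma \ref{scattered}, $\overline{D}$ is a countable compact Hausdorff space, hence metrizable. So there are distinct $C_n\in D$ converging to some $C\in M$. Since $C$ is not isolated, it differs from every $C_n$.

The sets $V_n=h^{-1}(C_n)$ are non-empty and clopen, and the symmetric differences $W_n=C_n\triangle C$ are non-empty members of $\BB$. Let $(x,z)$ be a cluster point of $(V_n\times W_n)_{n\in\omega}$. By continuity, $h(x)$ is a cluster point of $(C_n)_{n\in\omega}$, so $U_x=C$. On the other hand, the closed set $U\triangle(X\times C)$ contains every $V_n\times W_n$, so it contains $(x,z)$. This means that $z\in U_x\triangle C=\varnothing$, a contradiction.
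\end{proof}

\section{Any number of factors}

A \emph{clopen box} in $\prod_{i\in I}X_i$ is a set $\prod_{i\in I}V_i$, where each $V_i$ is clopen in $X_i$ and $V_i=X_i$ for all but finitely many $i$. Call a set \emph{elementary} if it is a finite union of clopen boxes. The elementary sets form a Boolean algebra. If every $X_i$ is CLP-compact, then this algebra generates a compact topology, by Tychonoff's theorem.

For finite products, the equivalence of (1) and (3) below is essentially due to Stepr\={a}ns and \v{S}ostak \cite{ss}. The main point is that (2) implies (3).

\begin{theorem}\label{criterion}
Let $P=\prod_{i\in I}X_i$, where every $X_i$ is CLP-compact. The following are equivalent.
\begin{enumerate}
\item $P$ is CLP-compact.
\item Every sequence of non-empty clopen boxes in $P$ has a cluster point.
\item Every clopen subset of $P$ is elementary.
\end{enumerate}
\end{theorem}
\begin{proof}
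The remark above shows that (3) implies (1), and Lemma \ref{cluster} shows that (1) implies (2). Assume (2), and note that it is inherited by all subproducts. Let $U\subseteq P$ be clopen.

Suppose first that $I$ is countable. After adding one-point factors if necessary, we can take $I=\omega$. Put $P_k=\prod_{i\geq k}X_i$. Apply Proposition \ref{twofactors} with $X=X_k$, $Z=P_{k+1}$ and $\BB$ the algebra of elementary subsets of $P_{k+1}$. Its hypothesis holds by (2), because each non-empty elementary set contains a non-empty clopen box. We conclude that a clopen subset of $P_k$ is elementary as soon as its sections at all points of $X_k$ are elementary.

Hence, if $U$ is not elementary, we can recursively choose $x_k\in X_k$ so that none of the clopen sets
$$
U_k=\{z\in P_k:(x_0,\ldots,x_{k-1})^\frown z\in U\}
$$
is elementary. But the point $(x_k)_{k\in\omega}$ has a basic neighborhood that is contained in $U$ or disjoint from $U$. So $U_k=P_k$ or $U_k=\varnothing$ for large $k$, a contradiction.

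Now let $I$ be arbitrary. Call $i\in I$ \emph{essential} for $U$ if there are $x\in U$ and $y\notin U$ that differ only at $i$. Fix $z\in P$. Since $U$ and its complement are open, such $x$ and $y$ can be chosen to agree with $z$ outside a finite set. If there were infinitely many essential coordinates, we could therefore find a countable $I_0\subseteq I$ such that the clopen set
$$
\Big\{u\in\prod_{i\in I_0}X_i:u\cup(z\upharpoonright(I\setminus I_0))\in U\Big\}
$$
has infinitely many essential coordinates. This set would not be elementary, contrary to the countable case. So the set $E$ of essential coordinates of $U$ is finite.

Let $x\in U$, and suppose that $y\in P$ agrees with $x$ on $E$. Replacing finitely many coordinates of $x$ by those of $y$, one at a time, never leads out of $U$. The points obtained in this way have $y$ in their closure, so $y\in U$. Thus $U$ is the preimage of a clopen subset of $\prod_{i\in E}X_i$, and that subset is elementary by the countable case.
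\end{proof}

\begin{corollary}\label{countable}
A product is CLP-compact if and only if all of its countable subproducts are CLP-compact. If a product of CLP-compact spaces is not CLP-compact, then it has an infinite partition into non-empty clopen sets.
\end{corollary}
\begin{proof}
Continuous images of CLP-compact spaces are CLP-compact, and a sequence of clopen boxes restricts only countably many coordinates. Now apply Theorem \ref{criterion} and Lemma \ref{cluster}.
\end{proof}

\section{The construction}

We begin by computing limits in $Y(\Phi)$. Let $S(\Phi)$ be the set of ultrafilters on $N$ that extend some member of $\Phi$. For $f:\omega\longrightarrow N$ and $p\in\omega^\ast$, write $f(p)=\{A\subseteq N:f^{-1}[A]\in p\}$.

\begin{lemma}\label{fibres}
The following statements hold in $Y(\Phi)$.
\begin{enumerate}
\item Every non-empty clopen set contains $F_n$ for some $n\in N$.
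\item If $f:\omega\longrightarrow N$ and $p\in\omega^\ast$, then $(F_{f(n)})_{n\in\omega}$ has a $p$-limit if and only if $f(p)$ is principal or $f(p)\in S(\Phi)$.
\item If every infinite subset of $N$ belongs to a member of $S(\Phi)$, then $Y(\Phi)$ is CLP-compact.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibres are connected, so clopen sets are unions of fibres. Since $F_\infty$ is not open, (1) follows.

A point of $F_m$, where $m\in N$, is a $p$-limit of $(F_{f(n)})_{n\in\omega}$ exactly when $\{m\}\in f(p)$. The point $(\infty,t_\phi)$ is a $p$-limit exactly when $\phi\subseteq f(p)$. Every other point has a neighborhood contained in $F_\infty$, so it is not a $p$-limit. This proves (2).

For (3), it suffices to show that a clopen set $U\supseteq F_\infty$ contains all but finitely many fibres. Otherwise $A=\{n\in N:F_n\cap U=\varnothing\}$ is infinite, so there is $\phi\in\Phi$ all of whose members meet $A$. Then no neighborhood of $(\infty,t_\phi)$ is contained in $U$, which is absurd.
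\end{proof}

The \emph{type} of $p\in\omega^\ast$ is the set of all $\sigma(p)$, where $\sigma$ is a permutation of $\omega$. The types partition $\omega^\ast$ into dense sets of size at most $\cccc$. Since $|\omega^\ast|=2^\cccc$, there are $2^\cccc$ types. If $f:\omega\longrightarrow\omega$ is injective on a member of $p$, then it agrees with a permutation on a smaller member of $p$, so $f(p)$ has the same type as $p$.

\begin{definition}
A family $\II$ of subsets of a set $\Lambda$ is \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item $\II$ contains the empty set and all singletons.
\item A set $I\subseteq\Lambda$ belongs to $\II$ if and only if all countable subsets of $I$ belong to $\II$.
\end{itemize}
\end{definition}

Admissible families are closed under taking subsets. By Corollary \ref{countable}, if $X_i$ is CLP-compact for each $i\in\Lambda$, then the sets $I\subseteq\Lambda$ for which $\prod_{i\in I}X_i$ is CLP-compact form an admissible family. The following converse even allows factors to be repeated arbitrarily often.

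\begin{theorem}\label{construction}
Let $\II$ be an admissible family of subsets of $\Lambda$, where $|\Lambda|\leq 2^\cccc$. Then there are CLP-compact spaces $X_i$, for $i\in\Lambda$, with the following properties.
\begin{itemize}
\item Every countable product of these spaces is a countably tight $M_1$-space.
\item For every set $\Gamma$ and every $g:\Gamma\longrightarrow\Lambda$, the product $\prod_{\gamma\in\Gamma}X_{g(\gamma)}$ is CLP-compact if and only if $\ran(g)\in\II$.
\end{itemize}
\end{theorem}
\begin{proof}
There are at most $(2^\cccc)^\omega=2^\cccc$ countable sets $I\in\II$, so we can assign distinct types $\tau_I$ to them. For $i\in\Lambda$, put
$$
\Phi_i=\bigcup\{\tau_I:I\in\II\textrm{ is countable and }i\in I\}
$$
and $X_i=Y(\Phi_i)$, with $N=\omega$. The set $S(\Phi_i)=\Phi_i$ contains $\tau_{\{i\}}$, so it is dense in $\omega^\ast$, and $X_i$ is CLP-compact by Lemma \ref{fibres}(3). The first property is Proposition \ref{nice}. Since distinct types are disjoint and $\II$ is closed under subsets, we have
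\begin{equation}\label{empty}
\bigcap_{i\in K}\Phi_i=\varnothing\quad\textrm{whenever }K\subseteq\Lambda\textrm{ and }K\notin\II.
\end{equation}

Assume that $\ran(g)\in\II$. By Corollary \ref{countable}, we may assume that $\Gamma$ is countable. Put $I=\ran(g)$, and let $V_n=\prod_\gamma V_n^\gamma$ be non-empty clopen boxes. By Lemma \ref{fibres}(1), there are $f_\gamma:\omega\longrightarrow\omega$ with $F_{f_\gamma(n)}\subseteq V_n^\gamma$ for all $n$ and $\gamma$. Every infinite subset of $\omega$ has an infinite subset on which a given function is constant or injective. Diagonalizing over $\Gamma$, we find an infinite $A\subseteq\omega$ such that each $f_\gamma$ is constant or injective on a cofinite subset of $A$. Choose $p\in\tau_I\cap A^\ast$. Each $f_\gamma(p)$ is principal or belongs to $\tau_I\subseteq\Phi_{g(\gamma)}$, so $p\in L(\vec V^\gamma)$ by Lemma \ref{fibres}(2). By (\ref{limits}), the boxes have a cluster point. Hence the product is CLP-compact by Theorem \ref{criterion}.

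Now assume that $\ran(g)\notin\II$, and choose a countable $K\subseteq\ran(g)$ with $K\notin\II$. Our product maps continuously onto $\prod_{i\in K}X_i$, so it suffices to show that the latter is not CLP-compact. Write $K$ as the union of finite sets $K_0\subseteq K_1\subseteq\cdots$, and consider the clopen boxes
$$
V_n=\Big\{x\in\prod_{i\in K}X_i:x_i\in F_n\textrm{ for all }i\in K_n\Big\}.
$$
For each $i\in K$, the $i$-th side of $V_n$ is $F_n$ for all large $n$. By Lemma \ref{fibres}(2), the sequence of $i$-th sides has a $p$-limit only if $p\in\Phi_i$. So $\vec V$ has no cluster point, by (\ref{limits}) and (\ref{empty}), and Lemma \ref{cluster} applies.
\end{proof}

The family constructed in \cite{medini} has the pattern $\Lambda=\omega$, $\II=[\omega]^{<\omega}$. As a different example, take $\II$ to consist of all proper subsets of $\omega$. We obtain a non-CLP-compact product $\prod_{i\in\omega}X_i$ that becomes CLP-compact when any one factor is omitted, even if the remaining factors are then raised to arbitrary powers.

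\section{Powers of a single space}

By Corollary \ref{countable}, if a CLP-compact space has a non-CLP-compact power, then the least exponent $\kappa$ of such a power satisfies $2\leq\kappa\leq\omega$. We now realize all of these values. The case $\kappa=\omega$ is the announced strengthening of Medini's theorem. The filter $\psi$ below plays the role of the point at infinity used in \cite{frolik} and \cite{medini}.

\begin{theorem}\label{powers}
Let $2\leq\kappa\leq\omega$. There is a space $X$ with the following properties.
\begin{itemize}
\item $X^\omega$ is a countably tight $M_1$-space. In particular, $X$ and $X^\omega$ are stratifiable, paracompact and perfectly normal.
\item $X^\lambda$ is CLP-compact for every $\lambda<\kappa$.
\item $X^\lambda$ has an infinite partition into non-empty clopen sets for every cardinal $\lambda\geq\kappa$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\tau_I$ and $\Phi_i$ be as in the proof of Theorem \ref{construction}, for $\Lambda=\kappa$ and the admissible family $\II=[\kappa]^{<\kappa}$. Put $N=\kappa\times\omega$, and define $e_i:\omega\longrightarrow N$ by $e_i(n)=(i,n)$. Let $\Phi$ consist of the ultrafilters $e_i(p)$, for $i<\kappa$ and $p\in\Phi_i$, together with, if $\kappa=\omega$, the free filter $\psi$ generated by the sets $(\omega\setminus m)\times\omega$ for $m\in\omega$. Let $X=Y(\Phi)$. The first property is Proposition \ref{nice}.

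An infinite subset of $N$ either has infinite intersection with some column $\{i\}\times\omega$, or meets infinitely many columns. In the first case it belongs to some $e_i(p)$ with $p\in\Phi_i$. In the second case $\kappa=\omega$, and it belongs to an ultrafilter extending $\psi$. So $X$ is CLP-compact by Lemma \ref{fibres}(3).

Let $\lambda<\kappa$, so that $\lambda$ is finite, and let $V_n=\prod_{j<\lambda}V_n^j$ be non-empty clopen boxes in $X^\lambda$. Choose $f_j=(c_j,d_j):\omega\longrightarrow\kappa\times\omega$ with $F_{f_j(n)}\subseteq V^j_n$. Fix an infinite $A\subseteq\omega$ on which each $c_j$ and each $d_j$ is constant or injective. Let $I$ be the set of values taken on $A$ by those $c_j$ that are constant on $A$. Then $|I|\leq\lambda<\kappa$, so we can choose $p\in\tau_I\cap A^\ast$. If $c_j$ is injective on $A$, then $\kappa=\omega$ and $f_j(p)\supseteq\psi$. If $c_j$ has constant value $i$ on $A$, then $f_j(p)=e_i(d_j(p))$, where $d_j(p)$ is principal or belongs to $\tau_I\subseteq\Phi_i$. In all cases $p\in L(\vec V^j)$ by Lemma \ref{fibres}(2). So $X^\lambda$ is CLP-compact by (\ref{limits}) and Theorem \ref{criterion}.

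Finally, let $\lambda\geq\kappa$, and consider the clopen boxes
$$
V_n=\{x\in X^\lambda:x_i\in F_{(i,n)}\textrm{ for all }i<\min\{n,\kappa\}\}.
$$
Suppose that $\vec V$ has a $p$-limit. By Lemma \ref{fibres}(2), we have $e_i(p)\in S(\Phi)$ for every $i<\kappa$. Since $e_i(p)$ contains the $i$-th column, it extends neither $\psi$ nor an ultrafilter containing another column. Hence $p\in\Phi_i$ for every $i<\kappa$, contrary to (\ref{empty}). So $\vec V$ has no cluster point, and Lemma \ref{cluster} gives the partition.
\end{proof}

\section{Classes without counterexamples}

Call a space $X$ \emph{productively CLP-compact} if $X\times Y$ is CLP-compact for every CLP-compact space $Y$. By Lemma \ref{cluster}, the sets $L(\vec V)$ arising from clopen sets in a CLP-compact space are dense. Productivity depends on whether they have interior points.

\begin{theorem}\label{productive}
A CLP-compact space $X$ is productively CLP-compact if and only if $L(\vec V)$ has non-empty interior in $\omega^\ast$ for every sequence $\vec V$ of non-empty clopen subsets of $X$. Furthermore, every product of productively CLP-compact spaces is productively CLP-compact.
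\end{theorem}
\begin{proof}
If some $L(\vec V)$ has empty interior, then $\Phi=\omega^\ast\setminus L(\vec V)$ is dense. By Lemma \ref{fibres} and (\ref{limits}), the space $Y(\Phi)$ is CLP-compact, while the sequence $(V_n\times F_n)_{n\in\omega}$ has no cluster point in $X\times Y(\Phi)$. So $X$ is not productively CLP-compact.

To prove both remaining assertions, suppose that $X_i$, for $i\in I$, are CLP-compact spaces satisfying the condition on interiors, and that $Y$ is CLP-compact. We will show that $Y\times\prod_{i\in I}X_i$ is CLP-compact. By Corollary \ref{countable}, we may assume that $I$ is countable. Consider non-empty clopen boxes $W_n\times\prod_iV_n^i$. Applying the condition to subsequences, we see that for each $i$, every infinite subset of $\omega$ has an infinite subset $B$ with $B^\ast\subseteq L(\vec V^i)$. Diagonalizing over $I$, we obtain an infinite $A$ with $A^\ast\subseteq\bigcap_iL(\vec V^i)$. By Lemma \ref{cluster}, $L(\vec W)$ meets $A^\ast$. Now use (\ref{limits}) and Theorem \ref{criterion}.
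\end{proof}

\begin{proposition}\label{lindelof}
Every CLP-compact Lindel\"of space is productively CLP-compact.
\end{proposition}
\begin{proof}
Let $\vec V$ be a sequence of non-empty clopen sets. We will show that $L(\vec V)=\omega^\ast$. If $\vec V$ has no $p$-limit, then the space has an open cover $\{O_k:k\in\omega\}$ such that each $A_k=\{n:O_k\cap V_n=\varnothing\}$ belongs to $p$. Choose an infinite $A\subseteq\omega$ such that every $A\setminus A_k$ is finite. Then $(V_n)_{n\in A}$ has no cluster point, contrary to Lemma \ref{cluster}.
\end{proof}

By a \emph{$k$-space} we mean a space in which a set is closed whenever its trace on each compact subspace is closed in that subspace. Sequential spaces and locally compact Hausdorff spaces are $k$-spaces.

\begin{proposition}\label{kspace}
Every CLP-compact $k$-space is productively CLP-compact.
\end{proposition}
\begin{proof}
Let $\vec V$ be a sequence of non-empty clopen sets. If each compact set met $V_n$ for only finitely many $n$, then the sets $\bigcup_{n\geq m}V_n$ would be clopen, non-empty and decreasing, with empty intersection. This is impossible in a CLP-compact space. So there are a compact set $K$ and an infinite $A\subseteq\omega$ such that we can choose $x_n\in K\cap V_n$ for all $n\in A$. These points have a limit in $K$ along every $p\in A^\ast$. Hence $A^\ast\subseteq L(\vec V)$.
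\end{proof}

\begin{proposition}\label{groups}
Every CLP-compact topological group is productively CLP-compact.
\end{proposition}
\begin{proof}
Let $G$ be such a group, and let $\HH$ be the family of its clopen normal subgroups of finite index. This family is closed under finite intersections.

We first show that every clopen $C\subseteq G$ is a union of cosets of some $H\in\HH$. Apply Lemma \ref{scattered} with $X=Z=G$, with $\BB$ the algebra of all clopen sets, and with $U=\{(x,z):xz\in C\}$. The space $M=\{x^{-1}C:x\in G\}$ is compact and scattered. Left translations act transitively on $M$ by homeomorphisms, so all points of $M$ are isolated and $M$ is finite. Thus $h^{-1}(C)=\{x:x^{-1}C=C\}$ is a clopen subgroup of finite index. The intersection of its finitely many conjugates is the required $H$.

For $E\subseteq G$, put $c(E)=\bigcap_{H\in\HH}EH$. We claim that $c(W)$ contains a member of $\HH$ for every neighborhood $W$ of the identity. Choose a symmetric open neighborhood $O$ of the identity with $O^4\subseteq W$, and put $D=c(O^2)$. If $D$ contains a coset of some $H\in\HH$, then
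$$
H\subseteq D^{-1}D\subseteq c(O^4)\subseteq c(W),
$$
as claimed. So suppose that $D$ contains no such coset. Starting from $C_0=H_0=G$, we recursively choose $H_n\in\HH$ and a coset $C_n$ of $H_n$. Given these, pick $x\in C_n$ and $y\in C_n\setminus xD$. Then pick $H_{n+1}\in\HH$ with $H_{n+1}\subseteq H_n$ and $y\notin xO^2H_{n+1}$. Put $E_n=xH_{n+1}$ and $C_{n+1}=yH_{n+1}$. Both sets are contained in $C_n$, and $E_nO^2=xO^2H_{n+1}$ is disjoint from $C_{n+1}$. Therefore $E_nO^2\cap E_m=\varnothing$ whenever $n<m$, so each translate $gO$ meets at most one $E_n$. This contradicts Lemma \ref{cluster}, and the claim is proved.

Now let $\vec V$ be a sequence of non-empty clopen sets, let $p\in\omega^\ast$, and choose $v_n\in V_n$. Since the clopen sets generate a compact topology, there is $g\in G$ such that $\{n:v_n\in gH\}\in p$ for every $H\in\HH$. Given a neighborhood $W$ of the identity, choose $H\in\HH$ with $H\subseteq c(W)$. Suppose that $v_n\in gH$, and take $H'\in\HH$ such that $V_n$ is a union of cosets of $H'$. Then $v_n\in gWH'$, so $gW$ meets $v_nH'\subseteq V_n$. Thus $g$ is a $p$-limit of $\vec V$. We have shown that $L(\vec V)=\omega^\ast$, so Theorem \ref{productive} applies.
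\end{proof}

\begin{corollary}\label{tychonoff}
Let $X_i$ be CLP-compact for every $i\in I$. Assume that, with at most one exception, each $X_i$ is Lindel\"of, a $k$-space or a topological group. Then $\prod_{i\in I}X_i$ is CLP-compact. In particular, arbitrary products of sequential CLP-compact spaces are CLP-compact.
\end{corollary}
\begin{proof}
Combine Theorem \ref{productive} with Propositions \ref{lindelof}, \ref{kspace} and \ref{groups}.
\end{proof}

So the space $X$ of Theorem \ref{powers} can be paracompact but not Lindel\"of, countably tight but not sequential, and stratifiable but not metrizable.

\begin{thebibliography}{99}
\bibitem{steprans2} J. Stepr\={a}ns. A regular CLP-compact space of countable tightness whose square is not CLP-compact. Manuscript.
\end{thebibliography}

\end{document}
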